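\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp bounds on Jacobians]{Sharp bounds on Jacobians\\ of planar $\sigma$-harmonic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

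\begin{abstract}
We study planar mappings $U$ whose components solve $\dv(\sigma\nabla u_i)=0$ and whose Dirichlet data parametrize a convex curve. When $\sigma$ has Dini mean oscillation, we prove that $\det DU$ is comparable, pointwise and up to the boundary, to the Jacobian of the harmonic mapping with the same data. The constants are independent of the data, and they depend on the regularity of $\sigma$ through optimal powers. This identifies all the data which keep the Jacobian away from zero for every such conductivity. For merely measurable $\sigma$ we obtain a pointwise lower bound, whose rate is attained by Meyers' example.

\textit{2020 Mathematics Subject Classification: 30C62, 35J25, 35R30}
\end{abstract}

\maketitle

\section{Introduction}

In hybrid imaging two physical effects are coupled, so that measurements taken outside a body $\Omega$ return quantities defined inside it. When the unknown is a conductivity $\sigma$, a typical output is the matrix of power densities $\sigma\nabla u_i\cdot\nabla u_j$, where
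\begin{equation}\label{dp}
\dv(\sigma\nabla u_i)=0\quad\hbox{in }\Omega,\qquad u_i=\phi_i\quad\hbox{on }\partial\Omega .
\end{equation}
Reconstruction formulas divide by the Jacobian determinant of the \emph{$\sigma$-harmonic mapping} $U=(u_i)$, so their stability rests on a lower bound for $\det DU$, see \cite{AC}. The same determinant enters the bounds on the effective conductivity of composites \cite{N}, and there $\sigma$ is discontinuous.

The data $\Phi=(\phi_i)$ have to be fixed before $\sigma$ is known. Alessandrini and Nesi \cite[Problem 1]{AN15} asked whether they can be fixed so as to guarantee a lower bound. In dimension three there are counterexamples, due to Capdeboscq \cite{Cap} and to Alberti, Bal and Di Cristo \cite{ABD}. We work in the plane, where one can ask for much more.

\medskip
\noindent{\bf Problem 1.} For which data $\Phi$, and under which assumptions on $\sigma$, is $\det DU$ bounded away from zero? What is the best bound?
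\medskip

Let us recall what is known when $\Phi$ parametrizes a convex curve. Bauman, Marini and Nesi \cite{BMN} extended the Rad\'o--Kneser--Choquet theorem to H\"older continuous $\sigma$, obtaining $\det DU>0$. For measurable $\sigma$, the Jacobian is positive almost everywhere and is locally a Muckenhoupt weight \cite{AN01,AN09}. The result closest to ours is the main theorem of \cite{AN15}. It gives $\det DU\ge c>0$ in $\overline\Omega$ if $\sigma$ is $C^\alpha$, if $\partial\Omega$ and $\Phi$ are $C^{1,\alpha}$, and if $\Phi$ satisfies a quantitative convexity condition. The dependence of $c$ on these data is not made explicit.

The later nonvanishing theorems, for nonlinear Beltrami equations \cite{ACFJK} and for local homeomorphisms and nonconvex targets \cite{AN18,AN19}, retain the H\"older assumption. Runge approximation reaches piecewise regular coefficients \cite{CD}, but it does not produce one pair of data valid for all of them. For the Laplacian, lower bounds in terms of the boundary values are due to Kalaj \cite{Ka} and to Iwaniec and Onninen \cite{IO}.

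We now describe our results. Let $K$ be the ellipticity constant. To each point we attach the scale $\rho(x)\in[0,1]$ below which the Dini integral of the mean oscillation of $\sigma$ at $x$ is at most one (Definition \ref{scale}), and we set $\rho_\sigma=\inf\rho$. Let $H$ be the \emph{harmonic} extension of $\Phi$. Our main result, Theorem \ref{main}, states that in a Dini-smooth domain
\begin{equation}\label{intro1}
C^{-1}\rho_\sigma^{\,6(K-1)}\det DH\ \le\ \det DU\ \le\ C\rho_\sigma^{-6(1-1/K)}\det DH
\end{equation}
for \emph{every} continuous monotone parametrization $\Phi$ of a convex curve, with $C=C(K,\Omega)$. Theorem \ref{point} assumes no regularity of $\sigma$ at all. It states that, if in addition $|\Phi'|$ is bounded from below, then
\begin{equation}\label{intro2}
\det DU(x)\ge c\,\rho(x)^{2(K-1)},
\end{equation}
where $c$ depends on $K$, on $\Omega$ and, explicitly, on $\Phi$. In the setting of \cite{AN15}, with $E$ the H\"older constant of $\sigma$, this reads $\det DU\ge c\,(1+E)^{-2(K-1)/\alpha}$.

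Both theorems are proved in Section \ref{core}. A Cauchy--Binet identity reduces \eqref{intro1} to data which take only three values. For step data the gradient is then compared with an explicit rational function, after a quasiconformal change of variables adapted to at most four points.

In Section \ref{disc} we show that, for measurable $\sigma$, the Jacobian produced by convex data locally dominates the Jacobian of any other pair of solutions. We also extend \eqref{intro1}, with a weight, to coefficients which are regular only at the boundary. In Section \ref{opt} we give a necessary and sufficient condition on $\Phi$ for Problem 1. There we also show that the three exponents in \eqref{intro1} and \eqref{intro2} are optimal, and that no modulus of continuity of $\sigma$ which violates the Dini condition suffices for a uniform bound.

\section{The sharp bounds.}\label{core}

We identify $\R^2$ with $\C$, and denote by $\D$ the unit disk, by $\HH$ the upper half-plane, and by $J$ the matrix of multiplication by $i$. We write $\xi\wedge\eta=\det(\xi,\eta)$ and $[A,B,C]=(B-A)\wedge(C-A)$.

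Throughout, $\Omega$ is a \emph{Dini-smooth} Jordan domain: the unit tangent to $\partial\Omega$ is a Dini continuous function of arclength. The matrix $\sigma$ is measurable and takes values in the compact convex set $\mathcal M_K$ of the matrices $A$ such that
\begin{equation}\label{ell}
|\xi|^2+|A\xi|^2\le(K+K^{-1})\,A\xi\cdot\xi\qquad\hbox{for every }\xi\in\R^2 .
\end{equation}
For symmetric $A$ this means that the eigenvalues lie in $[K^{-1},K]$. Every bounded, uniformly elliptic $\sigma$, symmetric or not, satisfies \eqref{ell} for some $K\ge1$. Unless otherwise stated, $C$ and $c$ are positive constants depending only on $K$ and $\Omega$, and $X\asymp Y$ means $cY\le X\le CY$. For continuous $\Phi$ we denote by $U\in W^{1,2}_{\rm loc}(\Omega)\cap C(\overline\Omega)$ the solution to \eqref{dp}, and by $H$ the solution for $\sigma=\mathrm{Id}$.

\begin{definition}\label{convex}
A continuous $\Phi:\partial\Omega\to\R^2$ is \emph{convex} if it runs once, monotonically and counterclockwise, around the boundary of a compact convex set $G$ with nonempty interior. Arcs of constancy are allowed. We say that $\Phi$ has \emph{character} $\{m,D_0,\ell\}$ if its derivative with respect to arclength satisfies $|\Phi'|\ge m$ almost everywhere and if, for each unit vector $\xi$,
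\[
\Phi\cdot\xi\ge\min_{\partial\Omega}\Phi\cdot\xi+D_0\quad\hbox{on some arc of length }\ell .
\]
\end{definition}

\begin{definition}\label{scale}
For $x\in\overline\Omega$ and $t>0$ we set
\[
\omega(x,t)=\min_{A\in\mathcal M_K}\frac1{t^2}\int_{\Omega\cap B_t(x)}|\sigma-A|,\qquad
\rho(x)=\sup\Big\{r\in[0,1]:\int_0^r\omega(x,t)\frac{dt}t\le1\Big\},
\]
and $\rho_\sigma=\inf_{\overline\Omega}\rho$.
\end{definition}

\begin{remark}\label{compare}
Every convex $\Phi$ satisfies the last condition of Definition \ref{convex} for some $D_0,\ell>0$. The data of \cite{AN15} have a character controlled by the a-priori bounds of that paper. Indeed they are Lipschitz, and the derivative of each $\Phi\cdot\xi$ is bounded from below in modulus away from the extrema. To bound $|\Phi'(t)|$, choose $\xi$ orthogonal to the segment joining $\Phi(t)$ to the center of a largest disk in $G$.

We have $\rho_\sigma>0$ if $\sigma$ has Dini mean oscillation, that is if $\int_0^1\sup_x\omega(x,t)\,dt/t<\infty$, and in particular if $\sigma$ is Dini continuous. In that case $U\in C^1(\Omega)$ by \cite{DK}, so that the inequality of Theorem \ref{main} holds at every point. If $\sigma$ is $\alpha$-H\"older continuous with constant $E$, then $\rho_\sigma\ge\min\{1,(\alpha/\pi E)^{1/\alpha}\}$.
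\end{remark}

In the proofs we fix a number $\rho\in(0,1]$ and call a point $p$ \emph{regular} if $\int_0^\rho\omega(p,t)\,dt/t\le C$. Since $\omega\le C$, the upper limit of integration may be changed by a bounded factor. We make three reductions, each of which only enlarges this constant.

\smallskip
\noindent(R1) \emph{We may take $\Omega=\D$.} A Riemann map $\psi:\D\to\Omega$ extends to a $C^1$ diffeomorphism of the closures \cite[Theorem 3.5]{Po}. It transforms $\sigma$ into $O^T(\sigma\circ\psi)O\in\mathcal M_K$, where $O$ is the rotation by $\arg\psi'$. The harmonic function $\arg\psi'$ is Dini continuous on $\partial\D$, hence on $\overline\D$. So the new oscillation at $z$ is at most $C\omega(\psi(z),Ct)$ plus a fixed Dini modulus, and regular points stay regular. All Jacobians are multiplied by $|\psi'|^2\asymp1$.

\smallskip
\noindent(R2) \emph{We may take $\sigma\in C^\infty(\overline\D)$.} Extend $\sigma$ by $\sigma(z)=\sigma(1/\bar z)$ and mollify at scale $\eps$. The resulting $\sigma_\eps$ takes values in $\mathcal M_K$. Its oscillation at $x\in\overline\D$ is at most $C\omega(x,2t)$ for $\eps\le t\le1$, and at most $Ct/\eps$ for $t\le\eps$. Thus regular points stay regular, uniformly in $\eps$. The corresponding solutions $U_\eps$ tend to $U$ locally uniformly and in $W^{1,2}_{\rm loc}$, so pointwise bounds for $\det DU_\eps$ pass to the limit almost everywhere.

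\smallskip
\noindent(R3) \emph{We may compute in $\HH$.} Suppose that we are given at most four subsets of $\overline\D$, each of diameter at most $1/10$. One of the fifth roots of unity has distance more than $1/2$ from all of them, and so have the nearby points of $\partial\D$. Send such a point to $\infty$ by a M\"obius map $\D\to\HH$ taking $0$ to $i$. The given sets land in $B_4=B_4(0)$. Over $B_5$ the map is uniformly smooth and bi-Lipschitz, so regular points in $B_4$ stay regular.

\smallskip
Reductions (R1) and (R2) are in force in all the lemmas and proofs of this section. We shall use three standard properties of a $C$-quasiconformal homeomorphism $F$ of $\C$, with pointwise distortion $K_F$, see \cite{AIM,LV}.

\smallskip
\noindent(Q1) If $|z_1-z_0|\le t|z_2-z_0|$, then $|F(z_1)-F(z_0)|\le C_t|F(z_2)-F(z_0)|$.

\noindent(Q2) There is $\beta>2$ such that $\|DF\|_{L^\beta(B)}\le Cr^{2/\beta-1}\diam F(B)$ for every disk $B$ of radius $r$.

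\noindent(Q3) Let $M(t)=\max_{|z-p|=t}|F(z)-F(p)|$, $t_1<t_2$ and $1\le\kappa\le K$. Then
\[
\frac1{2\pi}\int_{t_1<|z-p|<t_2}\frac{K_F}{|z-p|^2}\le\kappa\log\frac{t_2}{t_1}+C
\quad\Longrightarrow\quad
c\Big(\frac{t_1}{t_2}\Big)^{\kappa}\le\frac{M(t_1)}{M(t_2)}\le C\Big(\frac{t_1}{t_2}\Big)^{1/\kappa}.
\]
The last property is the length--area estimate of Teichm\"uller and Wittich. If $X$ denotes the leftmost quantity, the modulus of the image ring lies between $\log^2(t_2/t_1)/X$ and $X$. By (Q1), this modulus equals $\log(M(t_2)/M(t_1))+O(1)$.

\smallskip
For a boundary arc $I$, let $h_I$ be the bounded solution with boundary values $1$ on $I$ and $0$ elsewhere. For boundary points $a,b,c$ in counterclockwise order, set
\[
T_\sigma(x;a,b,c)=\nabla h_{(a,b)}(x)\wedge\nabla h_{(b,c)}(x).
\]
Our first lemma writes the Jacobian as a combination of these, with coefficients that do not involve $\sigma$. A related expansion over triples was used for barycentric mappings by Floater and Kosinka \cite{FK}.

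\begin{lemma}\label{CB}
Let $U$ be the bounded solution whose boundary values form a step function with jumps $e_1,\dots,e_n\in\R^2\setminus\{0\}$ at the points $a_1,\dots,a_n$, in counterclockwise order. Set $\hat e_k=e_k/|e_k|$. Then
\begin{equation}\label{CBf}
\Big(\sum_k|e_k|\Big)\det DU(x)=\sum_{i<j<k}|e_i||e_j||e_k|\,[\hat e_i,\hat e_j,\hat e_k]\,T_\sigma(x;a_i,a_j,a_k).
\end{equation}
If the $e_k$ are the consecutive sides of a positively oriented convex polygon, then all the brackets are nonnegative.
\end{lemma}

\begin{proof}
Fix $a_0$ between $a_n$ and $a_1$ and let $g_k=\nabla h_{(a_k,a_0)}(x)$. Then $DU(x)=\sum e_kg_k^T$ and $T_\sigma(x;a_i,a_j,a_k)=[g_i,g_j,g_k]$. Since $\sum e_k=0$,
\[
\sum_k\begin{pmatrix}|e_k|\\ e_k\end{pmatrix}\begin{pmatrix}1&g_k^T\end{pmatrix}
=\begin{pmatrix}\sum|e_k|&*\\0&DU(x)\end{pmatrix}.
\]
The Cauchy--Binet formula gives \eqref{CBf}. For a convex polygon, the points $\hat e_k$ follow one another counterclockwise on the unit circle.
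\end{proof}

The next lemma contains the main analytic work. It combines a quasiconformal change of variables with the similarity principle of Bers and Vekua.

\begin{lemma}\label{fact}
Let $P\subset\overline\HH\cap B_4$ consist of at most four regular points. Let $u$ be the bounded solution in $\HH$ whose boundary values form a real step function with jumps $j_1,\dots,j_n$ at $a_1,\dots,a_n\in\R$, where $\sum j_k=0$. There is a $C$-quasiconformal homeomorphism $\chi:z\mapsto z^*$ of $\C$, commuting with conjugation and fixing $0$ and $1$, with the following properties.

\noindent{\rm(a)} The function $v=u\circ\chi^{-1}$ is $C^1$ on $\overline\HH\setminus\{a_1^*,\dots,a_n^*\}$, and
\[
|\nabla v|\asymp|Q|,\qquad Q(w)=\sum_k\frac{j_k^*}{w-a_k^*},\qquad j_k^*=c_kj_k,\quad c_k\asymp1,\quad\sum_kj_k^*=0.
\]

\noindent{\rm(b)} Let $\lambda_p(t)=t^{-1}\max_{|z-p|=t}|z^*-p^*|$. For $p\in P$ and $0<t_1\le t_2$,
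\[
c\,\theta^{K-1}\le\frac{\lambda_p(t_1)}{\lambda_p(t_2)}\le C\,\theta^{1/K-1},\qquad\hbox{where }\ \theta=\frac{\max\{t_1,\rho\}}{\max\{t_2,\rho\}}.
\]

\noindent{\rm(c)} If $x\in P\cap\HH$, then $|\nabla u(x)|\asymp\lambda_x(\rho)|Q(x^*)|$.

\noindent If $P$ is empty, then $\chi$ is $K$-quasiconformal and $v$ is harmonic.
\end{lemma}

\begin{proof}
\emph{Step 1. A slowly varying multiplier.} Write $A\in\mathcal M_K$ as $A=\gamma_1S+\gamma_2J$, with $\gamma_1>0$ and $S$ symmetric, positive, of determinant one. Set $\Gamma(A)=\gamma_1+i\gamma_2$. The function $\Gamma$ is Lipschitz, with values in a compact convex set $Z\subset\{\Re z>0\}$ containing $1$.

Let $r_k=2^{2-k}\rho$ for $k\ge0$. For $p\in P$ let $\eps_{p,k}=\omega(p,r_k)$, and let $A_{p,k}$ attain the minimum which defines it. Since $\omega(p,t)\le4\omega(p,s)$ for $t\le s\le2t$,
\begin{equation}\label{dyadic}
\sum_k\eps_{p,k}\le C,\qquad|A_{p,k+1}-A_{p,k}|\le C\eps_{p,k}.
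\end{equation}
Let $\delta(z)=\dist(z,P)$, extend $\Gamma(\sigma)$ evenly to $\C$, and let $\eta_t$ be a standard mollifier supported in $B_t(0)$. For $z\in\HH$ define
\[
\gamma^0(z)=\big(\eta_{\delta(z)}*\Gamma(\sigma)\big)(z),\qquad
\gamma=1+\min\{1,(2-\delta/\rho)^+\}\,(\gamma^0-1).
\]
Then $\gamma$ takes values in $Z$, and $\gamma=1$ where $\delta\ge2\rho$ (everywhere, if $P$ is empty). It is Lipschitz because $\sigma$ is smooth, but its Lipschitz constant will not enter the estimates.

If $\delta(z)=|z-p|\in(r_{k+2},r_{k+1}]$, then $B_{\delta(z)}(z)\subset B_{r_k}(p)$. Hence $|\gamma^0(z)-\Gamma(A_{p,k})|+r_k|\nabla\gamma^0(z)|\le C\eps_{p,k}$. Summing over $p$ and $k$ we find
\begin{gather}
\int_{\HH\cap\{\delta<\rho\}}\frac{|\gamma-\Gamma(\sigma)|}{\delta^2}\le C,\label{g1}\\
|\nabla\gamma|\le\sum_{p,k}\frac{b_{p,k}}{r_k}\,\mathbf 1_{B_{r_k}(p)},\qquad\hbox{with }\ b_{p,k}\ge0,\quad\sum_{p,k}b_{p,k}\le C.\label{g2}
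\end{gather}
The gradient of the cutoff is absorbed by the terms with $k=0$.

\smallskip
\emph{Step 2. The change of variables.} Let $\tilde u$ be the stream function, $\nabla\tilde u=J\sigma\nabla u$. Write $\nabla u=|\nabla u|e$, with $e$ a measurable unit vector field. Then $\gamma\,du+i\,d\tilde u=|\nabla u|\,L_z$, where
\[
L_z(\xi)=\gamma(z)\,(e\cdot\xi)+i\,(J\sigma(z)e\cdot\xi),\qquad\det L_z=(\Re\gamma)\,\sigma e\cdot e\ge c .
\]
Let $\mu(z)$ be the complex dilatation of the linear map $L_z$, so that $|\mu|\le1-c$. Where $\gamma=1$, condition \eqref{ell} says that $L_z$ has distortion at most $K$.

If $(\sigma(z),\gamma(z))=(A,\Gamma(A))$, then $|L_z\xi|^2=\gamma_1^2(Se\cdot e)(S^{-1}\xi\cdot\xi)$. In this case the dilatation is a number $\mu_A$ which \emph{does not depend on $e$}. The dilatation is a Lipschitz function of $(\sigma,\gamma)\in\mathcal M_K\times Z$, uniformly in $e$. Therefore
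\begin{equation}\label{mu}
|\mu-\mu_A|\le C\big(|\sigma-A|+|\gamma-\Gamma(\sigma)|\big)\quad\hbox{in $\HH$, for every }A\in\mathcal M_K .
\end{equation}
Extend $\mu$ by $\mu(\bar z)=\overline{\mu(z)}$. Let $\chi$ be the quasiconformal homeomorphism of $\C$ with dilatation $\mu$ which fixes $0$ and $1$.

\smallskip
\emph{Step 3. Proof of {\rm(b)}.} We have $K_\chi\le K$ outside a set of area $C\rho^2$. So (Q3), with $\kappa=K$, gives (b) when $t_1\ge\rho$. It remains to show that $\lambda_p(t)\asymp\lambda_p(\rho)$ for $t\le\rho$. For $\tau\in\HH$ let
\[
\Psi_\tau(z)=\Re z+\Re\tau\,|\Im z|+i\Im\tau\,\Im z .
\]
This map commutes with conjugation, and its dilatation in $\HH$ is $(1+i\tau)/(1-i\tau)$. Choose $\tau_k$ so that this equals $\mu_{A_{p,k}}$. The $\tau_k$ lie in a fixed compact convex subset of $\HH$, on which the maps $\Psi_\tau$ are uniformly bi-Lipschitz.

Given an integer $n_0$, let $\tau(r_k)=\tau_k$ when $n_0$ divides $k$. Let $\tau(r)$ be affine in $\log r$ between these radii, and constant for $r\ge r_0$. By \eqref{dyadic},
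\begin{equation}\label{tau}
r|\tau'(r)|\le\frac C{n_0},\qquad\int_0^\infty|\tau'|\,dr\le C,\qquad\sum_k\max_{[r_{k+1},r_k]}|\tau-\tau_k|\le Cn_0 .
\end{equation}
Set $\Psi(z)=\Psi_{\tau(r)}(z)-\Psi_{\tau(r)}(p)$, where $r=|z-p|$. If $s_i=|z_i-p|$ and $s_1\le s_2$, then $\Psi(z_2)-\Psi(z_1)$ differs from $\Psi_{\tau(s_2)}(z_2)-\Psi_{\tau(s_2)}(z_1)$ by at most
\[
Cs_1|\tau(s_2)-\tau(s_1)|\le\frac C{n_0}|z_2-z_1| .
\]
We fix $n_0=n_0(K)$ so large that $\Psi$ is a $C$-bi-Lipschitz homeomorphism of $\C$.

The dilatation $\mu_\Psi$ differs from that of $\Psi_{\tau(r)}$ by at most $Cr|\tau'(r)|$. On the ring $r_{k+1}<r<r_k$ use \eqref{mu} with $A=A_{p,k}$, and then sum by means of \eqref{dyadic}, \eqref{g1} and \eqref{tau}. The lower half-plane is handled by reflection, since there $|z-p|\ge|\bar z-p|\ge\delta(\bar z)$. We obtain
\[
\int_{B_\rho(p)}\frac{|\mu-\mu_\Psi|}{|z-p|^2}\le C .
\]
Thus $F=\chi\circ\Psi^{-1}$ satisfies $\int_{|w|<c\rho}(K_F-1)|w|^{-2}\le C$. Now (Q3) with $\kappa=1$, together with (Q1), gives $\lambda_p(t)\asymp\lambda_p(\rho)$ for $t\le\rho$.

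\smallskip
\emph{Step 4. Proof of {\rm(a)} and {\rm(c)}.} Let $\hat\gamma=\gamma\circ\chi^{-1}$ and $\tilde v=\tilde u\circ\chi^{-1}$. In the variable $w=\chi(z)$, the form $\hat\gamma\,dv+i\,d\tilde v$ is a multiple of $dw$. In complex notation this reads $\nabla\tilde v=i\hat\gamma\nabla v$, whence
\[
\dv\big((\Re\hat\gamma)\nabla v+(\Im\hat\gamma)J\nabla v\big)=0 .
\]
Here $\nabla\hat\gamma\in L^\beta$ has bounded support. Divide the test functions by $\Re\hat\gamma$, and use $\dv(J\nabla v)=0$. It follows that $\Delta v$ is a function, with $|\Delta v|\le C|\nabla\hat\gamma||\nabla v|$.

Away from the points $a_k^*$, the function $v$ is locally constant on $\R$ and can be reflected oddly. Hence $g=v_w$, extended by $g(\bar w)=-\overline{g(w)}$, solves $g_{\bar w}=\vartheta g$ in $\C\setminus\{a_k^*\}$. Here $\vartheta(\bar w)=\overline{\vartheta(w)}$, and $|\vartheta|\le C|\nabla\hat\gamma|$ in $\HH$. The Cauchy transform
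\[
s(w)=\frac1\pi\int_\C\frac{\vartheta(\zeta)}{w-\zeta}\,dA(\zeta)
\]
belongs to $W^{1,\beta}_{\rm loc}$, is real on $\R$, and satisfies $s_{\bar w}=\vartheta$.

We claim that $|s|\le C$. Let $B^*$ be the smallest disk centered at $p^*$ which contains $\chi(B_{r_k}(p))$. By (Q1), $\diam\chi^{-1}(B^*)\le Cr_k$. By (Q2) and H\"older's inequality,
\[
\int_{B^*}\frac{|D\chi^{-1}(\zeta)|}{|w-\zeta|}\,dA(\zeta)\le Cr_k\qquad\hbox{for every }w\in\C .
\]
The claim follows from \eqref{g2}.

By Weyl's lemma, $R=e^{-s}g$ is holomorphic off the points $a_k^*$. Since $v$ is bounded, Caccioppoli's inequality bounds $\int|g|^2$ uniformly on the small dyadic rings about $a_k^*$. So the poles of $R$ are at most simple. Since $u$ has finite energy near $\infty$, we have $R=O(|w|^{-2})$ there. The residues are imaginary, by symmetry. Thus $R=\frac i{2\pi}\sum j_k^*/(w-a_k^*)$, with real $j_k^*$ of sum zero. Integrating $dv=2\Re(g\,dw)$ over shrinking half-circles about $a_k^*$ gives $j_k=e^{s(a_k^*)}j_k^*$. This proves (a).

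Finally, $|z^*-x^*|\asymp\lambda_x(\rho)|z-x|$ for $z$ near $x\in P$, and both $u$ and $v$ are differentiable. This gives (c).
\end{proof}

\begin{lemma}\label{three}
If $x\in\D$ and $a,b,c\in\partial\D$ are regular, then
\[
C^{-1}\rho^{6(K-1)}\le\frac{T_\sigma(x;a,b,c)}{T_{\mathrm{Id}}(x;a,b,c)}\le C\rho^{-6(1-1/K)} .
\]
\end{lemma}

\begin{proof}
We move to $\HH$ by (R3), and set $y=\Im x$ and $P=\{x,a,b,c\}$. We write $X\sim_nY$ to mean
\[
C^{-1}\rho^{n(K-1)}\le X/Y\le C\rho^{-n(1-1/K)} .
\]
Whenever $\{p,q,r\}=\{a,b,c\}$, let
\[
S_{pq}=\Big|\frac1{x-p}-\frac1{x-q}\Big|=\frac{|p-q|}{|x-p||x-q|},\qquad Y_p=y\,S_{pq}S_{pr}.
\]
For $j=(j_a,j_b,j_c)$ of sum zero, let $u_j$ be a solution with these jumps, and let $N(j)=|\nabla u_j(x)|$. Denote by $N_+$ and $N_-$ the maximum and the minimum of the seminorm $N$ on $|j|=1$. Then $|T_\sigma|\asymp N_+N_-$.

For the Laplacian, $\partial_zu_j=\frac i{2\pi}\sum j_p/(z-p)$. The three points $1/(x-p)$ lie on a circle of diameter $1/y$, and they span a triangle with sides $S_{pq}$. Computing its area we find
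\begin{equation}\label{harm}
T_{\mathrm{Id}}=\pi^{-2}y\,S_{ab}S_{bc}S_{ca}=\pi^{-2}\max S_{pq}\,\min Y_p .
\end{equation}
In this case $N_+\asymp\max S_{pq}$, and therefore $N_-\asymp\min Y_p$.

For general $\sigma$, apply Lemma \ref{fact} to $u_j$. The map $\chi$ depends on $j$, but the constants do not. Stars will denote the quantities formed with $x^*,a^*,b^*,c^*$. We have
\begin{equation}\label{Nj}
N(j)\asymp\lambda|Q(x^*)|,\qquad\lambda=\lambda_x(\min\{\rho,y\}).
\end{equation}
Suppose that $|x-p|\le|x-q|$, so that $|p-q|\le2|x-q|$. By (Q1),
\[
\frac{S^*_{pq}}{S_{pq}}\asymp\frac1{\lambda_x(|x-p|)}\cdot\frac{\lambda_q(|p-q|)}{\lambda_q(|x-q|)},\qquad\frac{y^*}y\asymp\lambda_x(y).
\]
All lengths are at most $8$, and $y\le|x-p|$. Two applications of (b) give
\begin{equation}\label{two}
\lambda S^*_{pq}\sim_2S_{pq},\qquad y^*S^*_{pq}\sim_2yS_{pq},\qquad\hbox{and hence}\quad\lambda Y_p^*\sim_4Y_p .
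\end{equation}

If $(j_p,j_q,j_r)=(1,-1,0)$, then $|Q(x^*)|\asymp S^*_{pq}$. The largest value of $N$ on these three vectors is comparable to $N_+$. So $N_+\sim_2\max S_{pq}$.

For any unit $j$ we have $|j^*|\asymp1$, and the harmonic case gives $|Q(x^*)|\ge C^{-1}\min Y_p^*$. By \eqref{Nj} and \eqref{two}, $N_-\ge C^{-1}\rho^{4(K-1)}\min Y_p$.

To bound $N_-$ from above, choose $t$ among the four points $\Re x+4ky$, $0\le k\le3$, at distance at least $2y$ from $a,b,c$. Choose a unit $j$ for which the normal derivative of $u_j$ vanishes at $t$; this is one linear condition. Then $Q(t^*)=0$. Otherwise $v-v(t^*)$ would have a strict sign in $\HH$ near $t^*$, so $u_j-u_j(t)$ would have a strict sign near $t$, contrary to Hopf's lemma. Consequently, for some real $\kappa$,
\[
Q(w)=\frac{\kappa\,(w-t^*)}{(w-a^*)(w-b^*)(w-c^*)},\qquad
\frac{|\kappa|\,|p^*-t^*|}{|p^*-q^*||p^*-r^*|}=|j_p^*|\le C .
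\]
By (Q1), $|x^*-t^*|\le Cy^*$ and $|x^*-p^*|\le C|t^*-p^*|$. Hence $|Q(x^*)|\le CY_p^*$ for each $p\in\{a,b,c\}$. We conclude that $N_-\sim_4\min Y_p$, and by \eqref{harm} that $|T_\sigma|\sim_6T_{\mathrm{Id}}$.

It remains to determine the sign. For a smooth matrix, all points are regular when $\rho$ is small. So $T(x;a,b,c)$ does not vanish for any matrix on the segment from $\mathrm{Id}$ to $\sigma$. It varies continuously along this segment, and therefore $T_\sigma>0$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $\Omega$ be a Dini-smooth Jordan domain, and let $\sigma$ satisfy \eqref{ell} and $\rho_\sigma>0$. There is $C$, depending only on $K$ and $\Omega$, such that for every convex $\Phi$
\begin{equation}\label{mainest}
C^{-1}\rho_\sigma^{\,6(K-1)}\det DH\le\det DU\le C\rho_\sigma^{-6(1-1/K)}\det DH\qquad\hbox{a.e. in }\Omega .
\end{equation}
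\end{theorem}

\begin{remark}
When $\sigma$ is scalar and Dini continuous, the two Jacobians are comparable in every Lipschitz Jordan domain, again uniformly in $\Phi$. Indeed, the rotation in (R1) has no effect, and $\psi$ is H\"older continuous. So $\sigma\circ\psi$ is Dini continuous and the theorem applies in $\D$. For instance, on any bounded convex domain, corners allowed, the data $\Phi(x)=x$ give a Jacobian lying between two positive constants.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\rho=\rho_\sigma$, so that all points are regular. Sample $\Phi$ on finer and finer partitions of $\partial\D$. This gives step functions which converge uniformly to $\Phi$, and whose nonzero jumps are the sides of convex polygons. For them, \eqref{mainest} follows at every point from Lemma \ref{three} and from \eqref{CBf}, written once for $\sigma$ and once for $\mathrm{Id}$. The maximum principle and interior gradient estimates allow us to pass to the limit.
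\end{proof}

In view of (R2), we have also recovered the inequality $\det DU\ge0$ for measurable $\sigma$ and convex $\Phi$. We turn to \eqref{intro2}, for which we need two scalar estimates that use regularity at one point only. We shall use the following observation. If $v\in C^1(\overline{B_r(z)})$ and $|\nabla v|\ge\kappa$, then
\begin{equation}\label{descent}
v(z)-\min_{\overline{B_r(z)}}v\ge\kappa r ,
\end{equation}
because for $0\le\kappa'<\kappa$ the function $v(w)+\kappa'|w-z|$ has no interior minimum.

\begin{lemma}\label{hopf}
Let $x\in\D$ be regular, and let $d=1-|x|$. Every solution $u$ with continuous nonnegative boundary values satisfies
\[
u(x)\ge c\,d\max\{d,\rho\}^{K-1}u(0).
\]
Moreover, $h_I(0)\ge c|I|^K$ for every arc $I\subset\partial\D$.
\end{lemma}

\begin{proof}
By linearity and approximation, it suffices to treat $u=h_I$ with $|I|\le1/10$. By (R3) we may assume that $x$ and $I=(a,b)$ lie in $\overline\HH\cap B_4$. The origin becomes $i$, and $y=\Im x\asymp d$. Lemma \ref{fact} with $P=\{x\}$ gives
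\[
|\nabla v(w)|\asymp\frac{|a^*-b^*|}{|w-a^*||w-b^*|}.
\]
The normalization of $\chi$ and (Q1) imply $|x^*|,|a^*|,|b^*|\le C$, $\Im i^*\ge c$ and $\lambda_x(4)\asymp1$. Integrating along the vertical ray from $i^*$ to $\infty$, where $v$ vanishes, we get $u(i)\le C|a^*-b^*|$. By \eqref{descent} in $B_{y^*/2}(x^*)$, we get $u(x)\ge c\,y^*|a^*-b^*|$. Finally, (b) gives $y^*\asymp y\lambda_x(y)\ge c\,y\max\{y,\rho\}^{K-1}$.

For the last assertion take $P$ empty. Then $u(i)\asymp|a^*-b^*|\ge c|a-b|^K$, by (Q3).
\end{proof}

A nonconstant boundary function is \emph{unimodal} if it is monotone on each of the two arcs which join a minimum point $t_-$ to a maximum point $t_+$. The quadratic multiplier in the next proof comes from the classical theory of functions convex in one direction.

\begin{lemma}\label{unimodal}
Let $x\in\HH\cap B_4$ be regular, and let $y=\Im x$. Let $u$ be the solution with unimodal data $\phi\in C(\R\cup\{\infty\})$, where $t_\pm\in\R$. Let $I=[t-y,t+y]$, where $|t-\Re x|\le16y$ and $|t-t_\pm|\ge2y$. Then
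\[
\max_I|\phi-u(x)|\le C\,\Theta\,y\,|\nabla u(x)|,\qquad\Theta=\max\{1,y/\rho\}^{K-1}.
\]
\end{lemma}

\begin{proof}
By approximation, we may replace $\phi$ by a step function whose jumps have one sign between $t_-$ and $t_+$, and the opposite sign elsewhere. Apply Lemma \ref{fact} with $P=\{x\}$. By (b) and (c),
\[
y^*|Q(x^*)|\asymp y\,\frac{\lambda_x(y)}{\lambda_x(\rho)}\,|\nabla u(x)|\le C\,\Theta\,y\,|\nabla u(x)| .
\]
After a real affine change of $w$ we may assume $x^*=i$. We must then prove that $|v-v(i)|\le C|Q(i)|$ on $I^*=\chi(I)$. By (Q1), $I^*\subset[-C,C]$, $|I^*|\ge c$ and $\dist(I^*,t_\pm^*)\ge c$.

Choose the sign in $q(w)=\pm(w-t_-^*)(w-t_+^*)/(|i-t_-^*||i-t_+^*|)$ so that
\[
m_k:=\frac{q(a_k^*)\,j_k^*}{1+(a_k^*)^2}\ge0\qquad\hbox{for every }k .
\]
Since $Q=O(|w|^{-2})$, there is a real $c_0$ such that
\begin{equation}\label{herglotz}
q(w)Q(w)=c_0+\sum_k\frac{q(a_k^*)\,j_k^*}{w-a_k^*}.
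\end{equation}
Taking imaginary parts at $w=i$ gives $\sum m_k\le|Q(i)|$.

On the rectangle $I^*\times[0,1]$, and on the segment $[-C,C]+i$, we have $|q|\ge c$. Subtracting from \eqref{herglotz} its value at $i$, we get on these sets
\[
|Q(w)|\le C|Q(i)|+C\sum_km_k\frac{|w-i||i-a_k^*|}{|w-a_k^*|}\le C|Q(i)|+C\sum_k\frac{m_k}{|w-a_k^*|}.
\]
Integrate $|\nabla v|$ from $i$ horizontally to $\tau+i$, then vertically to $\tau$, and average over $\tau\in I^*$. The kernel $|w|^{-1}$ is locally integrable in the plane, so the mean of $|v-v(i)|$ over $I^*$ is at most $C|Q(i)|$. The oscillation of $v$ on $I^*$ is at most $\sum_{a_k^*\in I^*}|j_k|\le C\sum m_k\le C|Q(i)|$. The lemma follows.
\end{proof}

\begin{theorem}\label{point}
Let $\Omega$ be a Dini-smooth Jordan domain, and let $\sigma$ be any measurable matrix satisfying \eqref{ell}. Let $\Phi$ be convex with character $\{m,D_0,\ell\}$. There is $c>0$, depending only on $K$ and $\Omega$, such that
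\begin{equation}\label{pointest}
\det DU(x)\ge c\,m\,D_0\,\ell^K\rho(x)^{2(K-1)}\qquad\hbox{for a.e. }x\in\Omega .
\end{equation}
\end{theorem}

\begin{remark}
By Remark \ref{compare}, this contains the lower bound of \cite[Theorem 2.11]{AN15}, with a constant of order $(1+E)^{-2(K-1)/\alpha}$. It also applies to composites. If $\sigma$ is constant on each connected component of $\overline\Omega\setminus\Sigma$, where $\Sigma$ is an arbitrary nonempty closed subset of $\overline\Omega$, then $\rho(x)\ge c\dist(x,\Sigma)$. So the Jacobian degenerates at most like $\dist(x,\Sigma)^{2(K-1)}$, whatever the interfaces.
\end{remark}

\begin{proof}[Proof of Theorem \ref{point}]
As $\det DU\ge0$, we only need to consider points with $\rho:=\rho(x)>0$. Let $\xi_1,\xi_2$ be orthonormal eigenvectors of $DU(x)DU(x)^T$, and write $u_\xi=U\cdot\xi$. Then
\[
\det DU(x)=|\nabla u_{\xi_1}(x)|\,|\nabla u_{\xi_2}(x)| .
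\]
The functions $\Phi\cdot\xi_1$ and $\Phi\cdot\xi_2$ are unimodal; fix two extremal points for each. Use (R3) to bring $x$ into $\HH\cap B_4$, keeping these four points finite, and let $y=\Im x$. One of the five points $t=\Re x+4ky$, $0\le k\le4$, has distance at least $2y$ from all four.

Let $I=[t-y,t+y]$. By Lemma \ref{unimodal}, $\Phi(I)$ lies in a rectangle centered at $U(x)$, with sides $C\Theta y|\nabla u_{\xi_i}(x)|$. This rectangle contains the sector of $G$ with vertex $U(x)$ and base $\Phi(I)$. Every support line of $G$ has distance at least $\dist(U(x),\partial G)$ from the vertex, and $\Phi(I)$ has length at least $c\,my$. Comparing areas,
\begin{equation}\label{sector}
c\,my\,\dist(U(x),\partial G)\le\Theta^2y^2\det DU(x).
\end{equation}
On the other hand, Lemma \ref{hopf} gives
\begin{equation}\label{depth}
\dist(U(x),\partial G)=\min_{|\xi|=1}\big(u_\xi(x)-\min\Phi\cdot\xi\big)\ge c\,y\max\{y,\rho\}^{K-1}D_0\,\ell^K .
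\end{equation}
Since $\Theta^{-2}\max\{y,\rho\}^{K-1}=\rho^{2(K-1)}\max\{y,\rho\}^{1-K}\ge c\,\rho^{2(K-1)}$, the estimate follows from \eqref{sector} and \eqref{depth}.
\end{proof}

\section{Discontinuous coefficients.}\label{disc}

Where $\sigma$ is discontinuous, the Jacobian may or may not degenerate. We show that, for convex data, this is decided in the interior by $\sigma$ alone. We denote by $|\co X|$ the area of the convex hull of $X$.

We use two known facts. First, if $u$ has unimodal boundary values, either continuous or step, then $u+i\tilde u$ is injective, see \cite{LN,AN01}. Up to a quasiconformal change of variables, this is the classical univalence of a holomorphic function whose real part has unimodal boundary values. Second, when $\sigma$ is smooth and $u+i\tilde u$ is injective near $x$, then $\nabla u(x)\ne0$, see for instance \cite[Theorem 1.1]{ACFJK}.

For smooth $\sigma$ define
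\[
W_r(x)=\sup\big\{|\det DV(x)|:\ V\hbox{ is $\sigma$-harmonic in }B_r(x),\ |V|\le1\big\}.
\]

\begin{lemma}\label{rouche}
Let $\sigma$ be smooth and let $U$ be $\sigma$-harmonic in $B_{2r}(x)$. Assume that $f_\xi=u_\xi+i\tilde u_\xi$ is injective for every $\xi\ne0$. Then
\[
|\det DU(x)|\asymp W_r(x)\,|\co U(B_r(x))| ,
\]
with constants depending only on $K$.
\end{lemma}

\begin{proof}
The second fact shows that $DU(x)$ is invertible. The statement is invariant under affine maps of the target. By John's theorem, we may thus assume that $\co U(B_r(x))$ lies between concentric disks of radii $1$ and $2$. Then $(U-U(x))/4$ competes in the definition of $W_r(x)$, so $|\det DU(x)|\le16\,W_r(x)$.

Conversely, let $v$ be a solution in $B_r(x)$ with $|v|\le1$, and let $g=v+i\tilde v$. Choose $\xi$ so that $\nabla u_\xi(x)=\nabla v(x)$. On $\partial B_{r/2}(x)$ we have $|g-g(x)|\le C$, by the Caccioppoli and H\"older estimates. On the same circle $|f_\xi-f_\xi(x)|\ge c|\xi|$. Indeed $\diam f_\xi(B_r(x))\ge2|\xi|$, and a $K$-quasiconformal map of $B_{2r}(x)$ satisfies (Q1) in $B_r(x)$.

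Suppose that $|\xi|>C/c$. Then the image of this circle under the quasiregular map $f_\xi-g$ winds exactly once around $(f_\xi-g)(x)$. Hence $f_\xi-g$ is injective near $x$, which is impossible because $\nabla(u_\xi-v)(x)=0$. Therefore $|\xi|\le C$. Applying this to both components of a competitor $V$ gives $|\det DV(x)|\le C|\det DU(x)|$.
\end{proof}

\begin{theorem}\label{meas}
Let $\Omega$ and $\sigma$ be as in Theorem \ref{point}, and let $\Phi$ be convex.

\noindent{\rm(i)} Let $B_{5r}(x_0)\subset\Omega$, and let $V\in W^{1,2}(B_{3r}(x_0);\R^2)$ be any $\sigma$-harmonic mapping with $|V|\le1$. Then, with $c=c(K)>0$,
\[
\det DU\ge c\,|\co U(B_r(x_0))|\,|\det DV|\qquad\hbox{a.e. in }B_r(x_0).
\]

\noindent{\rm(ii)} Assume that $\rho(p)\ge\rho_0>0$ for all $p\in\partial\Omega$. There is a function $w_\sigma\ge0$, independent of $\Phi$, such that, with $C=C(K,\Omega,\rho_0)$,
\[
C^{-1}w_\sigma\det DH\le\det DU\le C\,w_\sigma\det DH\qquad\hbox{a.e. in }\Omega .
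\]
\end{theorem}

\begin{remark}\label{criterion}
The area in (i) is positive, because the maps $f_\xi$ are injective. Suppose that $m>0$, and that $\rho$ is bounded from below near $\partial\Omega$. Combining (i) with Theorem \ref{point}, we obtain a necessary and sufficient condition on $\sigma$. Namely, $\essinf_\Omega\det DU>0$ if and only if each point of $\Omega$ has a neighborhood in which \emph{some} pair of solutions has Jacobian bounded away from zero.

For example, the local condition holds wherever $\sigma=\sigma(x_1)$ is a measurable laminate. There the solutions $\int\sigma_{11}^{-1}dx_1$ and $x_2-\int\sigma_{12}\sigma_{11}^{-1}dx_1$ have Jacobian $\sigma_{11}^{-1}$. The local condition is also invariant under bi-Lipschitz changes of variables.
\end{remark}

\begin{proof}[Proof of Theorem \ref{meas}]
(i) For smooth $\sigma$ and $x\in B_r(x_0)$, apply Lemma \ref{rouche} with radius $2r$, noting that $B_r(x_0)\subset B_{2r}(x)\subset B_{3r}(x_0)$. In general, mollify $\sigma$ and solve the Dirichlet problems with the boundary values of $U$ and of $V$. The solutions converge locally uniformly and in $W^{1,2}_{\rm loc}$, and $\det DU\ge0$.

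(ii) Make the reductions (R1) and (R2) with $\rho=\rho_0$, and let the constants depend on $\rho_0$. Fix $x\in\D$ and $a,b,c\in\partial\D$. Let $r=(1-|x|)/2$ and $B=B_r(x)$. We repeat the proof of Lemma \ref{three}, in $\HH$, with
\[
P=\{\Re x,a,b,c\},\qquad N(j)=y^{-1}\osc_Bu_j,\qquad\lambda=y^*/y .
\]
The image of $B$ in the $w$-plane lies between two hyperbolic disks centered at $x^*$, of radii $C^{-1}$ and $C$. There $|Q|\asymp|Q(x^*)|$, because $Q$ has at most three poles and one zero, all real. So \eqref{Nj} holds, by \eqref{descent}. Also \eqref{two} holds, because (Q1) gives $\lambda_x(t)\asymp\lambda_{\Re x}(t)$ for $t\ge y$. The estimates of $N_\pm$ used nothing else, and hence $N_+N_-\asymp T_{\mathrm{Id}}$.

The area of a planar convex set is comparable to the product of its diameter and its width. Returning to $\D$, we find that the convex hull of the image of $B$ under $(h_{(a,b)},h_{(b,c)})$ has area comparable to $r^2T_{\mathrm{Id}}$. Nonconstant data with three steps are unimodal, so Lemma \ref{rouche} gives
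\[
T_\sigma(x;a,b,c)\asymp r^2W_r(x)\,T_{\mathrm{Id}}(x;a,b,c).
\]
The factor $r^2W_r(x)$ does not depend on $a,b,c$. As in Theorem \ref{main}, it follows that $\det DU\asymp r^2W_r\det DH$ for every convex $\Phi$.

Let $U_0$ be the solution whose data are the identity of $\partial\D$. Then $\det DU\asymp\det DU_0\,\det DH$. In this form the estimate survives the limit in (R2), and we take $w_\sigma=(\det DU_0)\circ\psi^{-1}$.
\end{proof}

\section{Optimality. Examples and open problems.}\label{opt}

We first determine the data which solve Problem 1. Let $x(s)$ parametrize $\partial\Omega$ counterclockwise by arclength, and write $\Phi(s)$ for $\Phi(x(s))$. For convex $\Phi$ set
\[
\mathcal J(\Phi)=\essinf_t\int_0^{|\partial\Omega|}\frac{\Phi'(t)\wedge\big(\Phi(s)-\Phi(t)\big)}{|x(s)-x(t)|^2}\,ds .
\]
The integrand is nonnegative. If $\Phi\in C^{1,\alpha}$, then $\mathcal J(\Phi)>0$ exactly when $\Phi'$ never vanishes.

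\begin{theorem}\label{char}
Let $\Omega$ be a Dini-smooth Jordan domain and let $\Phi\in C(\partial\Omega;\R^2)$. The following are equivalent.

\noindent{\rm(a)} $\inf_\Omega\det DU>0$ for every positive scalar $\sigma\in C^\infty(\overline\Omega)$.

\noindent{\rm(b)} $\essinf_\Omega\det DU>0$ for every uniformly elliptic $\sigma$ with $\rho_\sigma>0$.

\noindent{\rm(c)} $\Phi$ is convex and $\mathcal J(\Phi)>0$.

\noindent For convex $\Phi$, the numbers $\essinf_\Omega\det DU$ and $\mathcal J(\Phi)$ are comparable, with constants depending only on $K$, $\Omega$ and $\rho_\sigma$.
\end{theorem}

\begin{remark}
The identity \eqref{minp} below is a form of the minimum principle for harmonic Jacobians, compare \cite{IO,Ka}. We include a proof because our data are not smooth. The idea of reparametrizing the boundary to rule out nonconvex targets goes back to Choquet \cite{Ch}.
\end{remark}

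\begin{proof}[Proof of Theorem \ref{char}]
We first show that, for convex $\Phi$ on $\partial\D$,
\begin{equation}\label{minp}
\inf_\D\det DH=\mathcal J(\Phi)/\pi .
\end{equation}
Write $H=f+\bar g$ with $f,g$ holomorphic, so that $|g'|\le|f'|$. Lemma \ref{unimodal} and \eqref{depth}, with $K=1$, give $c\,yD_0\ell\le\dist(H(x),\partial G)\le Cy|DH(x)|$. Hence $1/f'$ is bounded, and
\[
\frac1{\det DH}=\sum_{n\ge0}\Big|\frac1{f'}\Big(\frac{g'}{f'}\Big)^n\Big|^2
\]
is a sum of squared moduli of bounded holomorphic functions. Each term is at most the Poisson integral of its radial limits. So $\inf\det DH$ equals the essential infimum of the radial limits of $\det DH$.

For almost every $t$, the matrix $DH(re^{it})$ has a finite limit, and $\partial_tH\to\Phi'(t)$ by Fatou's theorem. At such $t$ the limit of $\det DH$ is
\[
\lim_{r\to1}\frac{\Phi'(t)\wedge\big(H(re^{it})-\Phi(t)\big)}{1-r}
=\lim_{r\to1}\frac{1+r}{2\pi r}\int_0^{2\pi}\frac{\Phi'(t)\wedge\big(\Phi(s)-\Phi(t)\big)}{(1-r)^2/r+|e^{is}-e^{it}|^2}\,ds .
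\]
Monotone convergence gives \eqref{minp}. The Riemann map changes $\mathcal J$ by a bounded factor. So Theorem \ref{main} yields the last assertion, and shows that (c) implies (b). Clearly (b) implies (a). It remains to deduce from (a) that $\Phi$ is convex.

By the theorem of Marino and Spagnolo \cite{MS}, every symmetric uniformly elliptic matrix is a $G$-limit of uniformly elliptic scalar ones, which may be taken smooth. The solutions converge weakly in $W^{1,2}_{\rm loc}$, and so their Jacobians converge as distributions. Hence $\det DU\ge0$ for every symmetric $\sigma$.

Let $\eta$ be an orientation preserving diffeomorphism of $\partial\D$, extended homogeneously to $\D$. Take for $\sigma$ the push-forward of $\mathrm{Id}$ by the bi-Lipschitz map $\psi\circ\eta$. We find that the harmonic extension of $\Phi\circ\psi\circ\eta$ has nonnegative Jacobian. Now let $\psi\circ\eta$ tend to a step function with three values $p_1,p_2,p_3\in\partial\Omega$, in counterclockwise order. The Jacobian at $0$ tends to $[\Phi(p_1),\Phi(p_2),\Phi(p_3)]\,T_{\mathrm{Id}}$. Therefore
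\begin{equation}\label{triple}
[\Phi(p_1),\Phi(p_2),\Phi(p_3)]\ge0 .
\end{equation}

The set $G=\co\Phi(\partial\Omega)$ has nonempty interior, since $\det DH>0$. Suppose that some $\Phi(p)$ is interior to $G$. Then there are points $p_1,\dots,p_n$, following $p$ in this order, such that the vectors $V_k=\Phi(p_k)-\Phi(p)$ are nonzero, span the plane, and satisfy $\sum t_kV_k=0$ with all $t_k>0$. By \eqref{triple}, $V_1\wedge V_k\ge0$ for all $k$. So all these products vanish, a contradiction. Hence $\Phi$ takes values in $\partial G$.

By \eqref{triple}, $\Phi$ preserves the cyclic order of three points with noncollinear images. If the images are distinct and collinear, they lie on a segment of $\partial G$. The same conclusion then follows by applying \eqref{triple} together with a fourth point whose image is off their line. A continuous nonconstant map with this property runs once monotonically around $\partial G$.
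\end{proof}

The next three examples are variations on the one by Meyers \cite{Me}, which is also discussed in \cite[Section 3]{AN15}. Given $\kappa:(0,\infty)\to[1/K,K]$, let
\[
R(r)=\exp\int_1^r\kappa(t)\frac{dt}t,\qquad\chi(z)=R(|z|)\frac z{|z|},\qquad
\sigma=\frac1{\kappa(|z|)}\,e_r\otimes e_r+\kappa(|z|)\,e_\theta\otimes e_\theta ,
\]
where $e_r,e_\theta$ is the polar frame. The solutions are exactly the harmonic functions of $\chi$, and $\det D\chi=\kappa\,(R/r)^2$. Suppose that $0\in\Omega$. Then, for \emph{any} continuous data,
\begin{equation}\label{radial}
|\det DU(z)|\le C\max|\Phi|^2\,\big(R(|z|)/|z|\big)^2\qquad\hbox{for }|z|\le c .
\end{equation}

\begin{example}[The exponent in Theorem \ref{point}]
If $\kappa\equiv K$, then $\rho(z)\ge c|z|$ and $R(r)/r=r^{K-1}$. By \eqref{radial}, the two sides of \eqref{pointest} are comparable near the origin, for every convex $\Phi$ with $m>0$.

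For a smooth example, let $\kappa=1$ on $(0,\eps]$ and $\kappa=K$ on $[2\eps,\infty)$, with $|\kappa'|\le C/\eps$. Then $|\nabla\sigma|\le C/\eps$. So $\rho_\sigma\ge c\eps$, and the $\alpha$-H\"older constant satisfies $E\le C\eps^{-\alpha}$. By \eqref{radial}, $|\det DU(0)|\le C\max|\Phi|^2\eps^{2(K-1)}$. Thus no choice of data improves the powers $\rho_\sigma^{2(K-1)}$ and $E^{-2(K-1)/\alpha}$.
\end{example}

\begin{example}[The exponents in Theorem \ref{main}]
Use the same construction in $\HH$. Let $\kappa=\kappa_0\in\{K,1/K\}$ on $[2\eps,1/(2\eps)]$ and $\kappa=1$ outside $[\eps,1/\eps]$, with $r|\kappa'|\le C$. Transplanted to $\D$, the matrix is smooth and $|\nabla\sigma|\le C/\eps$, so $\rho_\sigma\ge c\eps$.

We have $\chi(z)=\lambda_0z$ for $|z|\le\eps$ and $\chi(z)=\lambda_\infty z$ for $|z|\ge1/\eps$, where $\lambda_0\asymp\eps^{\kappa_0-1}\asymp1/\lambda_\infty$. For $x=2i/\eps$, formula \eqref{harm} gives
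\[
\frac{T_\sigma(x;-\eps,0,\eps)}{T_{\mathrm{Id}}(x;-\eps,0,\eps)}
=\frac{\lambda_\infty^2\,T_{\mathrm{Id}}(\lambda_\infty x;-\lambda_0\eps,0,\lambda_0\eps)}{T_{\mathrm{Id}}(x;-\eps,0,\eps)}
\asymp\Big(\frac{\lambda_0}{\lambda_\infty}\Big)^3\asymp\eps^{6(\kappa_0-1)} .
\]
These step data are bounded almost everywhere limits of convex parametrizations of a triangle. Hence both exponents in \eqref{mainest} are optimal.
\end{example}

\begin{example}[The Dini condition on $\sigma$]
Let $\varpi$ be a bounded concave modulus of continuity with $\int_0^1\varpi(t)\,dt/t=\infty$, and take $\kappa=1+\varpi$. Then $|\sigma-\mathrm{Id}|\le C\varpi(r)$ and $|\nabla\sigma|\le C\varpi(r)/r$, so $\sigma$ has modulus of continuity $C\varpi$. But $R(r)/r\to0$ as $r\to0$. By \eqref{radial}, $\det DU(z)\to0$ as $z\to0$, whatever the data.
\end{example}

\begin{example}[The Dini condition on $\partial\Omega$]
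There are convex $C^1$ domains $\Omega\subset\HH$, with $0\in\partial\Omega$, in which every nonnegative harmonic function vanishing on $\partial\Omega$ near $0$ has zero normal derivative at $0$, see \cite{ApN}. For small $\eps$, the data $\Phi=(x_1,\max\{x_2,\eps\})$ are convex, with $|\Phi'|\ge1/2$. For $\sigma=\mathrm{Id}$ we get $\det DU=\partial_2u_2$, and its infimum on the $x_2$-axis is zero. So Theorem \ref{point} fails in general $C^1$ domains.
\end{example}

We close with two questions that our arguments leave open. The extremal matrices above are symmetric but anisotropic, and we do not know the best exponents among scalar conductivities. Also, the criterion of Remark \ref{criterion} assumes regularity near $\partial\Omega$. When $\sigma$ is merely measurable up to the boundary, Theorem \ref{point} and Theorem \ref{meas}(i) still apply, but we have no necessary and sufficient condition for a bound that is uniform in $\Omega$.

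\end{document}
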